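\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth40mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\modd{{\rm mod}}
\def\KK{{\mathbb K}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\DD{{\mathbb D}}
\def\OO{{\mathcal O}}
\def\mm{\mathfrak{m}}
\def\nn{\mathfrak{n}}
\def\fa{\mathfrak{a}}
\def\fp{\mathfrak{p}}
\def\Ann{{\rm Ann}\,}
\def\Ker{{\rm Ker}\,}
\def\codim{{\rm codim}\,}
\def\Hom{{\rm Hom}}

\begin{document}
\sloppy

\title[Modality two and finite determinacy]
{Additive actions on projective spaces: Modality two and finite determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Actions of the group $\GG_a^n$ on $\PP^n$ with an open orbit correspond to finite-dimensional local algebras $(R,\mm)$. Arzhantsev and Sharoyko classified the actions of modality one. We prove that the modality is at most two if and only if none of eighteen explicit algebras is a factor algebra of $R$, and that no finite list of this kind exists for any larger bound. For every $k$ we show that $R$ has modality at least $k$ if and only if $R/\mm^{2k}$ does; the exponent $2k$ is optimal. Finally, a class of algebras has bounded modality exactly when it consists of factor algebras of curve singularities with bounded $\delta$-invariant.
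\end{abstract}

\maketitle

\section*{Introduction}

The affine space has many equivariant completions with respect to its group of translations $\GG_a^n$, even if the underlying variety is required to be $\PP^n$. Hassett and Tschinkel~\cite{HT} showed that $\GG_a^n$-actions on $\PP^n$ with an open orbit are classified by commutative local algebras $R$ of dimension $n+1$. If $\mm$ is the maximal ideal, then the action is that of the group $1+\mm$ on $\PP(R)$, and the orbits correspond to nonzero principal ideals. We refer to~\cite{AZ} for a survey.

The complexity of the orbit structure is measured by the {\it modality} $\modd(R)$, the largest number of parameters in a family of orbits. The algebras of modality zero are $\KK[x]/(x^{n+1})$ \cite[Proposition~3.7]{HT}. Arzhantsev and Sharoyko \cite[Section~3]{AS} found all algebras of modality one. Their list consists of six series and two further algebras, and all its members are factor algebras of the node $\KK[[x,y]]/(xy)$ or of the cusp $\KK[[x,y]]/(y^2-x^3)$. They also observed that isomorphism classes of algebras of modality two have moduli. Recently Konyshev~\cite{Ko} deduced from this list that in modality one all families of ideals, principal or not, depend on at most one parameter. To our knowledge, no description has been available beyond modality one. In this paper we give one for modality two and prove two structure theorems valid for arbitrary modality.

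Modality does not increase under passage to a factor algebra. So the condition $\modd(R)<k$ amounts to the absence of certain factor algebras, which we call the minimal algebras of modality $k$. They are introduced in Section~\ref{sec1}, together with the basic estimates. In Section~\ref{sec2} we prove that a minimal algebra of modality $k$ satisfies $\mm^{2k}=0$ and that this exponent cannot be lowered (Theorem~\ref{Tdet}). The proof uses two facts: the tangent spaces to an extremal family of orbits are submodules, and the linear span of such a family is controlled by a module over a ring of differential operators.

Section~\ref{sec3} contains the classification. There are exactly eighteen minimal algebras of modality three, and $\modd(R)\le 2$ if and only if $R$ maps onto none of them (Theorem~\ref{Tclas}). For $k\ge 4$ there are infinitely many minimal algebras of modality $k$ (Proposition~\ref{Pinf}). Thus Theorem~\ref{Tclas} settles the last case in which the answer is a finite list.

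In Section~\ref{sec4} we explain what replaces the node and the cusp in general. Algebras of bounded modality are factor algebras of reduced curve singularities with bounded $\delta$-invariant, and conversely (Theorem~\ref{Tcur}). For two generators the bound is explicit, and modality two is expressed through the singularities $A_3$, $A_4$, $D_4$, $D_5$ and $E_6$. The last section lists the questions that remain open.

\smallskip

Throughout, $\KK$ is an algebraically closed field of characteristic zero. The letter $R$ stands for a finite-dimensional commutative local $\KK$-algebra with maximal ideal $\mm$, and $\ell(A)$ is the colength of an ideal $A$. In a polynomial or power series ring, $\nn$ is the ideal generated by the variables.

\section{Modality of modules}
\label{sec1}

Let $M$ be a finite-dimensional $R$-module. The orbit $R^{\times}v$ of a vector $v\in M$ is open in $Rv$. For an irreducible closed subvariety $V\subseteq M$ put
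$$
d(V)=\dim V-\dim Rv, \quad \text{where $v\in V$ is generic},
$$
and let $\modd(M)=\max_V d(V)$. This is the modality of the $R^{\times}$-action on $M$, and for $M=R$ it is the modality of the $\GG_a^n$-action on $\PP(R)$, see \cite[Section~2]{AS}. We call $V$ {\it extremal} if $d(V)=\modd(M)$. By $g_M$ we denote the operator of multiplication by $g\in R$ on $M$.

\begin{lemma}\label{Lbas}
{\rm (a)} Let $Z(M)=\{(g,v)\in R\times M : gv=0\}$. Then
$$
\modd(M)=\dim Z(M)-\dim R=\max_X\,(\dim\Ker g_M-\codim X),
$$
where $X$ runs over irreducible closed subvarieties of $R$ and $g\in X$ is generic.

{\rm (b)} If $M'$ is a subquotient of $M$, then $\dim\Ker g_{M'}\le\dim\Ker g_M$ for all $g$, and $\modd(M')\le\modd(M)$. If $\dim M'=\dim M-1$, then $\modd(M')\ge\modd(M)-1$.

{\rm (c)} If $V$ is extremal and a submodule $M'$ lies in $Rv$ for generic $v\in V$, then $\modd(M/M')=\modd(M)$.
\end{lemma}

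\begin{proof}
For (a), compute $\dim Z(M)$ using the two projections. The kernel of $g$ does not grow on a submodule and its cokernel does not grow on a factor module. These two spaces have the same dimension, which drops by at most one if the dimension of the module drops by one. So (b) follows from (a). In (c), passage to $M/M'$ lowers $\dim Rv$ by $\dim M'$ and $\dim V$ by at most $\dim M'$.
\end{proof}

The next estimate is given in \cite[Section~2]{AS} for powers of $\mm$.

\begin{lemma}\label{Llow}
For any ideals $A,B\subseteq R$ one has $\modd(R)\ge\ell(AB)-\ell(A)-\ell(B)$.
\end{lemma}

\begin{proof}
The module $A/AB$ has dimension $\ell(AB)-\ell(A)$, and its cyclic submodules have dimension at most $\ell(B)$.
\end{proof}

A {\it curve singularity} is a reduced one-dimensional factor ring $\OO$ of a power series ring over $\KK$. Its $\delta$-invariant is $\delta(\OO)=\dim\widetilde{\OO}/\OO$, where $\widetilde{\OO}$ is the normalization. The following bound is a form of the classical equality $\dim\widetilde{\OO}^{\times}/\OO^{\times}=\delta(\OO)$ from the theory of generalized Jacobians.

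\begin{lemma}\label{Lup}
If $R$ is a factor algebra of a curve singularity $\OO$, then $\modd(R)\le\delta(\OO)$.
\end{lemma}

\begin{proof}
The kernel of $\OO\to R$ contains an ideal $\fa$ of $\widetilde{\OO}$ of finite colength, and $R$ is a subquotient of the $\OO/\fa$-module $\widetilde{\OO}/\fa$. The ring $\widetilde{\OO}/\fa$ has finitely many ideals. Hence any irreducible $V\subseteq\widetilde{\OO}/\fa$ lies in $\widetilde{\OO}v$ for generic $v\in V$, and $d(V)\le\dim\widetilde{\OO}v/\OO v\le\delta(\OO)$.
\end{proof}

An algebra of modality $k\ge 1$ is called {\it minimal} if all its proper factor algebras have smaller modality. By Lemma~\ref{Lbas}(b), we have $\modd(R)\ge k$ if and only if $R$ maps onto a minimal algebra of modality $k$.

\begin{example}\label{Eone}
The only minimal algebra of modality one is $\KK[x,y]/\nn^2$. The minimal algebras of modality two are
$$
\KK[x,y,z]/\nn^2,\qquad \KK[x,y]/\nn^3,\qquad \KK[x,y]/(x^2,y)^2.
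$$
This is implicit in \cite[Section~3]{AS}, and can be seen as follows. The three algebras have modality at least two by Lemma~\ref{Llow}. Suppose that $R$ maps onto neither of the first two and is not a factor algebra of the node or the cusp. Then $R=\KK[[x,y]]/I$ with $I\subseteq\nn^2$, and in suitable coordinates $I$ contains an element $h\equiv y^2$ modulo $\nn^4$. No $f\in I$ involves $x^2$, $xy$ or $x^3$, since otherwise a generic $h+\lambda f$ defines a node or a cusp. Hence $I\subseteq(x^2,y)^2$. It remains to apply Lemma~\ref{Lup}.
\end{example}

\section{Finite determinacy of modality}
\label{sec2}

\begin{theorem}\label{Tdet}
Let $k\ge 1$. Then $\modd(R)\ge k$ if and only if $\modd(R/\mm^{2k})\ge k$. For no $k$ can the exponent $2k$ be replaced by $2k-1$.
\end{theorem}

We first study extremal subvarieties. Let $V\subseteq M$ be extremal, put $k=\modd(M)$, and let $r$ be the generic value of $\dim Rv$ on $V$. The set $M^{[r]}=\{w\in M : \dim Rw=r\}$ is locally closed, and $V\cap M^{[r]}$ is one of its irreducible components by maximality of $d(V)$. In particular, $V$ is $R^{\times}$-invariant and its linear span $\langle V\rangle$ is a submodule. Let $V^0$ be the dense open set of smooth points of $V$ that lie in $M^{[r]}$ and on no other component of $M^{[r]}$.

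\begin{lemma}\label{Ltan}
For $v\in V^0$ the tangent space $T_vV$ is a submodule of $M$ containing $Rv$ with codimension~$k$.
\end{lemma}

\begin{proof}
We only have to show that $T_vV$ is stable under every $u\in R^{\times}$. An arc $v(t)\in M[[t]]$ with $v(0)=v$ lies in $M^{[r]}$ if and only if $t$ is not a zero divisor on $M[[t]]/R[[t]]v(t)$. The substitution $t\mapsto ut$ defines compatible automorphisms of $R[[t]]$ and $M[[t]]$, and it preserves this condition. Given $a\in T_vV$, choose an arc $v(t)=v+at+\ldots$ in $V$. Then the arc $v(ut)=v+uat+\ldots$ lies in $M^{[r]}$, hence in $V$. Thus $ua\in T_vV$.
\end{proof}

The following lemma is a differential version of an argument from Kronecker's theory of matrix pencils.

\begin{lemma}\label{Lode}
Let $F\supseteq\KK$ be a field with a $\KK$-derivation $\partial$, acting on $M\otimes F$ through the second factor. Let $L\subseteq M\otimes F$ be an $R\otimes F$-submodule and $\kappa=\dim_F(L+\partial L)/L$. Then $\mm^{\kappa}\partial^qL\subseteq L$ for all $q\ge 0$.
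\end{lemma}

\begin{proof}
The map $w\mapsto\partial w+L$ is $R\otimes F$-linear on $L$, and its kernel $L'$ has codimension $\kappa$. Let $D=F[\partial]$ be the ring of differential operators. Define $C$ as the quotient of the left $D$-module $D\otimes_FL$ by the submodule generated by the elements
$$
\partial\otimes w-1\otimes\partial w,\qquad w\in L'.
$$
These elements depend on $w$ in an $R\otimes F$-linear way. So $R$ acts on $C$ by $D$-linear maps, and the natural map $\pi\colon C\to M\otimes F$ is both $D$-linear and $R$-linear.

Choose a basis $w_1,\ldots,w_s$ of $L$ such that $w_{\kappa+1},\ldots,w_s$ span $L'$. Applying powers of $\partial$ to the relations, we express each $\partial^{q}\otimes w_i$ with $q\ge 1$ and $i>\kappa$ through terms of lower order. Hence $C$ has an $F$-basis consisting of $w_1,\ldots,w_s$ and of the $\partial^qw_i$ with $q\ge 1$, $i\le\kappa$. In particular, $L\subseteq C$. If an element has order $q\ge 1$ in this basis, then an operator of order $j$ takes it to an element of order $q+j$. Therefore all torsion elements of $C$ lie in $L$.

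The ring $D$ is an Ore domain. If $\DD$ is its skew field of fractions, then the kernel of $C\to\DD\otimes_DC$ is the torsion submodule \cite[Chapter~2]{MR}. The submodule $Dw_1+\ldots+Dw_{\kappa}$ has finite codimension over $F$, so the quotient by it is torsion and $\dim_{\DD}\DD\otimes_DC\le\kappa$. The $\DD$-subspaces $\mm^i(\DD\otimes_DC)$ decrease strictly until they vanish. Thus $\mm^{\kappa}C$ is torsion, and $\mm^{\kappa}C\subseteq L$. Now apply $\pi$.
\end{proof}

\begin{proposition}\label{Pspan}
For every $v\in V^0$ one has $\mm^k\langle V\rangle\subseteq Rv$.
\end{proposition}

\begin{proof}
Take $v'\in V\setminus\{v\}$ and an irreducible curve $\Gamma\subseteq V$ through $v$ and $v'$. Let $F=\KK(\Gamma)$, let $\partial$ be a nonzero $\KK$-derivation of $F$, and let $\xi\in M\otimes F$ be the generic point of $\Gamma$. The module $L=(R\otimes F)\xi$ has dimension $r$ over $F$. At almost every $w\in\Gamma$ the values of $\xi$ and $\partial\xi$ lie in $T_wV$. By Lemma~\ref{Ltan}, we get $\dim_F(L+\partial L)\le r+k$.

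The $F$-span of all $\partial^q\xi$ is stable under $\partial$. Its reduced echelon basis is therefore killed by $\partial$, so this span is $J\otimes F$ for a subspace $J\subseteq M$. Clearly, $\Gamma\subseteq J$. Lemma~\ref{Lode} gives $\mm^kv'\subseteq L$, that is, $\mm^kv'\subseteq Rw$ for almost all $w\in\Gamma$. This condition on $w$ is closed in $M^{[r]}$, so it holds for $w=v$.
\end{proof}

A module of modality $k\ge 1$ is called {\it critical} if all its proper subquotients have smaller modality. By Lemma~\ref{Lbas}(b), every module of modality at least $k$ has a critical subquotient of modality $k$.

\begin{corollary}\label{Ccrit}
Let $M$ be a critical module of modality $k$ and $V\subseteq M$ be extremal. Then $V$ spans $M$, no nonzero submodule lies in $Rv$ for generic $v\in V$, and $\mm^kM=0$.
\end{corollary}

\begin{proof}
The submodule $\langle V\rangle$ has modality $k$, so it equals $M$. The second claim follows from Lemma~\ref{Lbas}(c), and the third one then follows from Proposition~\ref{Pspan}.
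\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tdet}]
Assume that $\modd(R)\ge k$; the converse implication is clear. Passing to a factor algebra, we may suppose that $\modd(R)=k$. Let $M$ be a critical subquotient of $R$ of modality $k$, and let $X\subseteq R$ realize the maximum in Lemma~\ref{Lbas}(a) for $M$. Since $\mm^kM=0$, maximality implies $X=X+\mm^k$. For generic $g\in X$ we have
$$
d(X)=\dim\Ker g_R-\codim X\ge\dim\Ker g_M-\codim X=k.
$$
So $X$ is an extremal subvariety of the module $R$, and its span contains $\mm^k$. By Proposition~\ref{Pspan}, we have $\mm^{2k}\subseteq Rg$ for generic $g\in X$. Lemma~\ref{Lbas}(c) yields $\modd(R/\mm^{2k})=k$.

Now take $R=\KK[x,y]/(x^k,y)^2$, an algebra of dimension $3k$. Lemma~\ref{Llow} with $A=B=(x^k,y)$ gives $\modd(R)\ge k$. But $R/\mm^{2k-1}$ is a factor algebra of the curve singularity $y^2=x^{2k-1}$, which has $\delta=k-1$. By Lemma~\ref{Lup}, its modality is less than $k$.
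\end{proof}

\begin{corollary}\label{Cdim}
A minimal algebra of modality $k$ satisfies $\mm^{2k}=0$ and has dimension at most $2k^2+k$.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{Tdet}. By Lemma~\ref{Llow}, we have $\dim\mm^i/\mm^{i+1}\le k+1$, so the dimension is at most $1+(2k-1)(k+1)$.
\end{proof}

\section{Algebras of modality two}
\label{sec3}

In three variables $x,y,z$ we use the ideals
$$
P=(x^2,y,z)\quad\text{and}\quad N=(x^2,xy,y^2,z).
$$
The table below defines algebras $F_1,\ldots,F_5$ as quotients of $\KK[x,y]$, algebras $F_6,\ldots,F_{17}$ as quotients of $\KK[x,y,z]$, and $F_{18}$ as a quotient of the polynomial ring in four variables. Here $c$ is one of the cubic forms $x^3$, $x^2y$, $xy(x+y)$, and $\langle q_1,q_2\rangle$ is a pencil of conics with a smooth member. Up to a linear change there are five such pencils; their base schemes have types $(1,1,1,1)$, $(2,1,1)$, $(2,2)$, $(3,1)$ and $(4)$. The last column is used in the proof.
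$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
 & \text{Ideal of relations} & \text{Hilbert-Samuel sequence} & A,\ B\\ \hline
F_1 & (x^3,y)^2 & (1,2,2,2,1,1) & (x^3,y),\ (x^3,y)\\
F_2 & (x^5,x^3y,xy^2,y^3) & (1,2,3,2,1) & (x^2,y),\ (x^3,xy,y^2)\\
F_3,F_4,F_5 & (c)+\nn^4 & (1,2,3,3) & \nn^2,\ \nn^2\\ \hline
F_6 & \nn N & (1,3,3) & \nn,\ N\\
F_7 & P^2+(x^3) & (1,3,3) & P,\ P\\
F_8 & P^2+(xz) & (1,3,2,1) & P,\ P\\
F_9,\ldots,F_{13} & (q_1,q_2)+\nn^3 & (1,3,4) & \nn,\ \nn^2\\
F_{14} & N^2+(x^2+y^2,\,yz) & (1,3,3,2) & N,\ N\\
F_{15} & N^2+(x^2+y^3,\,yz) & (1,3,3,2) & N,\ N\\
F_{16} & N^2+(xy,\,yz+x^3) & (1,3,3,2) & N,\ N\\
F_{17} & N^2+(y^2+xz,\,yz+x^3) & (1,3,3,2) & N,\ N\\ \hline
F_{18} & \nn^2 & (1,4) & \nn,\ \nn
\end{array}
$$

\begin{theorem}\label{Tclas}
The following conditions on a finite-dimensional local algebra $R$ are equivalent:
\begin{enumerate}
\item[$(1)$] $\modd(R)\le 2$;
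\item[$(2)$] $\ell(AB)\le\ell(A)+\ell(B)+2$ for all ideals $A,B\subseteq R$;
\item[$(3)$] none of $F_1,\ldots,F_{18}$ is a factor algebra of $R$.
\end{enumerate}
The algebras $F_1,\ldots,F_{18}$ are pairwise non-isomorphic, and they are exactly the minimal algebras of modality three.
\end{theorem}

The main step is to show that a three-parameter family of orbits can always be found in a linear subspace of small codimension.

\begin{proposition}\label{Plin}
If $\modd(R)\ge 3$, then there is an ideal $B\subseteq\mm$ with $\ell(B)\le 3$ such that $\dim R/Rg\ge\ell(B)+3$ for all $g\in B$.
\end{proposition}

\begin{proof}
Let $M$ be a critical subquotient of $R$ of modality three. By Lemma~\ref{Lbas}(b), it suffices to achieve $\dim\Ker g_M\ge\ell(B)+3$ for $g\in B$. Corollary~\ref{Ccrit} gives $\mm^3M=0$. If $\mm M=0$, then $\dim M=4$ and we take $B=\mm$. Otherwise the spaces $M_i=\mm^iM/\mm^{i+1}M$ are proper subquotients, so $\dim M_i\le 3$. Fix an extremal $V\subseteq M$ and let $v\in V$ be generic.

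We use the following {\it eigenvalue argument} several times. Let $x,y$ be linear maps between the same spaces, with $x$ bijective, and let $yw$ be proportional to $xw$ for $w$ in an irreducible spanning set. Then the factor is an eigenvalue of $x^{-1}y$, so it is constant on a dense subset, and $y$ is a multiple of $x$.

\smallskip

{\it Case 1}: $\mm^2M=0$. Let $\overline V$ be the closure of the image of $V$ in $M_0$. Since $V$ spans $M$, we have $\mm v\ne 0$. The equality $d(V)=3$ gives
$$
\dim\overline V+\dim M_1-\dim\mm v\ge 4,
$$
so $\dim\mm v$ equals $1$ or $2$.

Let $\dim\mm v=1$. Then $\dim M\ge 5$. Fix $x\in\mm$ with $xM\ne 0$. We have $\mm v=\KK xv$, so $x\colon M_0\to M_1$ is surjective. If it is bijective, then every $y\in\mm$ acts as a multiple of $x$. If it is not, then $\dim M_1=2$ and $\overline V=M_0$. Polarizing the identity $yv\wedge xv=0$, we see that $y$ kills $\Ker x$, and the eigenvalue argument on $M_0/\Ker x$ gives the same conclusion. So $B=\Ann M$ has colength two and is as required.

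Let $\dim\mm v=2$. Then $\overline V=M_0$ and $\dim M_0=\dim M_1=3$. Consider the space $\mathcal A=\mm/\Ann M\subseteq\Hom(M_0,M_1)$, of dimension $a\ge 2$. If $a=2$, take $B=\Ann M$. If all maps in $\mathcal A$ are singular, take $B=\mm$. In the remaining case consider the pairs $(g,v)\in\mathcal A\times M_0$ with $\dim\mathcal Av=2$ and $gv=0$. They form an irreducible variety of dimension $a+1$, on which $g$ is not identically zero. Its projection to $\mathcal A$ lies in the hypersurface $\det=0$, and the fibres over $g\ne 0$ have dimension at most two. Hence the projection is dense in a hypersurface consisting of maps of rank at most one. The cubic form $\det$ vanishes doubly along this hypersurface, which is therefore a hyperplane. Its preimage $B\subset\mm$ is an ideal of colength two, and $\dim\Ker g_M\ge 5$ for $g\in B$.

\smallskip

{\it Case 2}: $M_2=\mm^2M\ne 0$. By Corollary~\ref{Ccrit}, we have $\mm^2v\ne 0$ and $M_2\not\subseteq Rv$. In particular, $\dim M_2\ge 2$. Let $Y\subseteq M_1$ be the closure of the set of classes of the vectors $gw$ with $g\in\mm$ and $w\in V$. It is irreducible and spans $M_1$. A generic point $u$ of its preimage $\widetilde Y\subseteq\mm M$ satisfies $\mm u\subseteq\mm^2v\ne M_2$ for some generic $v$, whence $\dim Ru\le\dim M_2$. Thus
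$$
\dim Y\le d(\widetilde Y)\le\modd(\mm M)\le 2.
$$
The image of $\mm v$ in $M_1$ is a nonzero subspace contained in $Y$. It is not $M_1$, because $\mm^2v\ne M_2$. So it differs from $Y$ and is one-dimensional.

Fix $x\in\mm$ with $xM\not\subseteq M_2$. Then $\mm v\subseteq\KK xv+M_2$ and $\mm^2v=x\mm v=\KK x^2v$. Hence both maps $x\colon M_0\to M_1$ and $x\colon M_1\to M_2$ are surjective. Since $\dim M_0\le 3$ and $\dim M_2\ge 2$, one of them is bijective. For $y\in\mm$ we have $yv\equiv\alpha xv$ modulo $M_2$ and $y(xv)=\alpha x(xv)$, with the same factor $\alpha=\alpha(v)$. By the eigenvalue argument, $\alpha$ is constant. So the ideal $\fa=\Ann(M/M_2)$ has colength two, and
$$
2\ge\modd(M/M_2)\ge\dim M_0+\dim M_1-2.
$$
It follows that all three spaces $M_i$ are two-dimensional. For $y\in\fa$ we have $yv\in M_2\cap Rv=\KK x^2v$. The eigenvalue argument for $x^2\colon M_0\to M_2$ shows that $y$ acts as a multiple of $x^2$. So $B=\Ann M$ has colength three, while $\dim M=6$.
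\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tclas}]
The implication $(1)\Rightarrow(2)$ is Lemma~\ref{Llow}. Condition $(2)$ passes to factor algebras. It fails for each $F_i$, since the ideals in the table satisfy $AB=0$ and $\dim F_i=\ell(A)+\ell(B)+3$. This gives $(2)\Rightarrow(3)$.

Assume now that $\modd(R)\ge 3$; we have to map $R$ onto some $F_i$. Write $R=S/I$, where $S$ is the power series ring in $e$ variables and $I\subseteq\nn^2$. Clearly, $e\ge 2$. If $e\ge 4$, then $R$ maps onto $F_{18}$. Let $B\subset S$ be the preimage of the ideal from Proposition~\ref{Plin}, and put $R_g=S/(I,g)$. Thus
\begin{equation}\label{big}
\dim R_g\ge\ell(B)+3\quad\text{for all } g\in B.
\end{equation}

\smallskip

{\it Case 1}: $e=2$. In suitable coordinates, either $B=(x^j,y)$ with $j\le 3$, or $B=\nn^2$.

In the first case apply (\ref{big}) to $g=y-\lambda x^j$. For all $f\in I$ and $\lambda\in\KK$ the series $f(x,\lambda x^j)$ is divisible by $x^{j+3}$. So $f$ involves only monomials $x^ay^b$ with $a+jb\ge j+3$. For $j=1,2,3$ the algebra $R$ maps onto $F_3$, $F_2$, $F_1$ respectively.

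Let $B=\nn^2$. If $I$ contained an element of order two, a generic quadratic form $g$ would give $\dim R_g\le 4$. So $I\subseteq\nn^3$. Suppose that two elements of $I$ have independent cubic parts $c_1,c_2$. Choose two points of $\PP^1$ imposing independent conditions on $\langle c_1,c_2\rangle$, and let $g$ be the quadratic form vanishing at them. Then $(g,c_1,c_2)$ contains all cubic forms, and $\dim R_g\le 5$, contrary to (\ref{big}). Hence $R$ maps onto $F_3$, $F_4$ or $F_5$.

\smallskip

{\it Case 2}: $e=3$. Let $Q$ be the space of quadratic parts of elements of $I$. If $Q$ contains no smooth conic, then by Bertini's theorem it lies in $z\langle x,y,z\rangle$ or in $\langle y^2,yz,z^2\rangle$ in suitable coordinates, and $R$ maps onto $F_6$ or $F_7$. If $Q$ contains a smooth conic and $\dim Q\le 2$, then $R$ maps onto one of $F_9,\ldots,F_{13}$.

So we assume that $Q$ contains a net with a smooth member. Then the base locus $\Sigma\subset\PP^2$ of $Q$ is finite, and the singular members of the net form a cubic curve. A generic line is a component of no member of the net, so the restriction of $Q$ to it has dimension three. A line on which the restriction has dimension at most one is the fixed component of a pencil contained in the cubic. Hence there are only finitely many such lines.

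Let $L$ be the image of $I$ in $\nn^2/P^2=\langle x^2,x^3,xy,xz\rangle$. It is a submodule. If $\dim L\le 1$, then $L\subseteq\langle xl\rangle$ with $0\ne l\in\langle x^2,y,z\rangle$. After a change of coordinates preserving $P$ we have $l=x^2$ or $l=z$, and $R$ maps onto $F_7$ or $F_8$. Thus we may also assume that
\begin{equation}\label{star}
\dim L\ge 2\quad\text{in every system of coordinates}.
\end{equation}

A generic linear form $g$ gives $\dim R_g=3$, so $B\ne\nn$. In suitable coordinates $B$ is $(x^2,y,z)$, $(x^3,y,z)$ or $N$, and $\dim R_g\ge 5$ for $g\in B$. If $g\in B$ has a nonzero linear part, then the corresponding line meets $\Sigma$. Indeed, otherwise $R_g$ has two generators and two relations with coprime quadratic parts, so that $\dim R_g\le 4$.

We need the following computation. Suppose that $g=z-\lambda y-\mu x^2-\nu x^3$ lies in $B$ and that the restriction of $Q$ to the line $z=\lambda y$ is $\langle xy,y^2\rangle$. Then no element of $I$ involves $x^2$. For $i\ge 2$ the $i$-th power of the maximal ideal of $R_g$ is $(x^i)$, and $x^3\ne 0$. Modulo $x^4$ we have in $R_g$
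$$
xy=\alpha x^3,\quad xz=(\lambda\alpha+\mu)x^3,\quad y^2=\beta x^3,\quad yz=\lambda\beta x^3,\quad z^2=\lambda^2\beta x^3
$$
for some $\alpha,\beta\in\KK$, and all monomials of degree at least three other than $x^3$ vanish. Let $\Pi\subseteq\KK^6$ be the space orthogonal to the vectors of coefficients of elements of $I$ at $x^3,xy,xz,y^2,yz,z^2$. Then
\begin{equation}\label{vec}
(1,\ \alpha,\ \lambda\alpha+\mu,\ \beta,\ \lambda\beta,\ \lambda^2\beta)\in\Pi.
\end{equation}
Here $\dim\Pi\le 3$, since $\dim Q\ge 3$. By (\ref{star}), the kernel $\Pi'$ of the projection of $\Pi$ to the last three coordinates has dimension at most one. Finally, if $\dim R_g\ge 6$, then $\beta=0$. Indeed, in this case $x^4\ne 0$, while $\beta x^4=x\cdot y^2=y\cdot xy=0$ modulo $x^5$.

\smallskip

{\it Case 2.1}: $B=(x^2,y,z)$. All lines $z=\lambda y$ meet $\Sigma$, so $[1:0:0]\in\Sigma$. Hence the computation applies to almost all $\lambda$ and all $\mu$. Let $\Pi_{\lambda}\subseteq\Pi$ be the preimage of the line spanned by $(1,\lambda,\lambda^2)$ under the projection. Varying $\mu$ in (\ref{vec}), we get $\dim\Pi_{\lambda}\ge 2$. Since $\dim\Pi'\le 1$, the image of $\Pi$ contains $(1,\lambda,\lambda^2)$ for almost all $\lambda$. So the projection $\Pi\to\KK^3$ is surjective, hence bijective. Then $\dim\Pi_{\lambda}=1$, a contradiction.

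\smallskip

{\it Case 2.2}: $B=(x^3,y,z)$. Again $[1:0:0]\in\Sigma$, and the computation applies to almost all $\lambda$, to $\mu=0$ and to all $\nu$. Now $\beta=0$, so $(1,\alpha,\lambda\alpha,0,0,0)\in\Pi'$. As $\dim\Pi'\le 1$ and $\lambda$ varies, we get $\alpha=0$ and $L=\langle xy,xz\rangle$. Thus no element of $I$ involves $x^3$, and $xy,y^2\in(x^4)$ in $R_g$. Repeat the computation modulo $x^5$, using the coefficient at $x^4$ instead of the one at $x^3$. It gives (\ref{vec}) with new $\alpha,\beta$ and with $\nu$ in place of $\mu$. The bounds $\dim\Pi\le 3$ and $\dim\Pi'\le 1$ still hold, the latter because $L=\langle xy,xz\rangle$. We reach a contradiction as in Case~2.1.

\smallskip

{\it Case 2.3}: $B=N$. The restriction of $Q$ to the line $z=0$ is nonzero and has a base point. If it is two-dimensional, we may take it to be $\langle xy,y^2\rangle$. The computation with $\lambda=0$ then gives $(1,\alpha,\mu,0,0,0)\in\Pi'$ for every $\mu$, which is impossible. So the restriction is spanned by one form $h(x,y)$.

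Let $I'$ consist of the elements of $I$ whose quadratic part is divisible by $z$. Then $I=\KK u\oplus I'$, where the quadratic part of $u$ restricts to $h$. By (\ref{star}), we have
\begin{equation}\label{notin}
I'\not\subseteq P^2.
\end{equation}
Put $G=\KK[x,y]/(h)$; its graded components $G_1,G_2,G_3$ are two-dimensional. Since $xh,yh\in I'+N^2$, the space $I'+N^2$ is determined by the image $W$ of $I'$ in $G_3\oplus z\langle x,y\rangle$. As $\dim Q\ge 3$, after a linear change of $x,y$ the space $W$ contains an element $w=c_0+yz$ with $c_0\in G_3$.

For a quadratic form $q(x,y)$, the substitution $z=q$ defines a map $W\to G_3$. It is not surjective, since otherwise $\dim R_{z-q}\le 5$. Suppose that $\dim W\ge 2$, and let $c_1+lz$ be any element of $W\setminus\KK w$. Then
$$
(c_0+qy)\wedge(c_1+ql)=0\quad\text{for all } q\in G_2.
$$
In particular, $qy\wedge ql=0$. Taking for $q$ a non-zero divisor, we get $l\in\KK y$. Subtracting a multiple of $w$, we may assume that $l=0$ and $c_1\ne 0$. Now $c_0\in\KK c_1=yG_2$. So $y$ is a zero divisor in $G$, that is, $y$ divides $h$, and $W\subseteq yG_2+\KK yz$. This contradicts (\ref{notin}). Hence $I+N^2=N^2+(u,w)$, where
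$$
u=h+\lambda xz+c'(x,y),\qquad w=yz+c_0(x,y)
$$
with cubic forms $c'$ and $c_0$. It remains to normalize $u$ and $w$ modulo $N^2+(xh,yh)$. All substitutions below preserve $N$.

Suppose that $y$ does not divide $h$. Then $yG_2=G_3$, and a substitution $z\mapsto z+q(x,y)$ gives $w=yz$. Completing the square in $x$ removes the terms $xy$ and $xz$ from $u$. Rescaling $x,y$ and adding to them quadratic forms in $x,y$, we bring $u$ to one of the forms $x^2+y^2$, $x^2+y^3$, $x^2$. The last one violates (\ref{star}) with $x$ and $y$ interchanged. We get $F_{14}$ or $F_{15}$.

Suppose that $y$ divides $h$. We may take $h=xy$ or $h=y^2$. A substitution $z\mapsto z+q(x,y)$ gives $w=yz+\gamma x^3$, and $\gamma\ne 0$ by (\ref{notin}). If $h=xy$, then $y\mapsto y-\lambda z$ removes the term $xz$, and quadratic changes of $x,y$ remove $c'$. Rescaling $z$, we get $F_{16}$. If $h=y^2$, then $\lambda\ne 0$ by (\ref{star}), and after rescaling $\lambda=\gamma=1$. Another substitution $z\mapsto z+q(x,y)$ gives $u=y^2+xz$ and $w=yz+x^3+6sx^2y$ for some $s\in\KK$. The substitution $x\mapsto x-2sy-s^2z$, $y\mapsto y+sz$ preserves $u$ and removes the last term of $w$. We get $F_{17}$. This proves $(3)\Rightarrow(1)$.

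\smallskip

Finally, let us check that no $F_i$ maps onto another. The algebras $F_3,F_4,F_5$ are distinguished by their cubic forms, and $F_6,F_7,F_9,\ldots,F_{13}$ by their spaces $Q$. The nets of $F_{14},\ldots,F_{17}$ have base schemes of types $(1,1)$, $(2)$, $(2,1)$ and $(3)$. So the eighteen algebras are pairwise non-isomorphic. By the Hilbert-Samuel sequences, a proper surjection could only go from one of $F_9,\ldots,F_{17}$ to $F_6$ or $F_7$, or from one of $F_{14},\ldots,F_{17}$ to $F_8$. The first option is impossible, because the space $Q$ of the source contains a smooth conic. The second one is excluded by (\ref{star}), which holds for $F_{14},\ldots,F_{17}$. Indeed, (\ref{star}) is automatic unless the point defined by $P$ is a non-reduced base point of $Q$. At these points $L$ equals $\langle y^3,yz\rangle$ for $F_{15}$, $\langle xy,x^3\rangle$ for $F_{16}$, and $\langle xz,x^3\rangle$ for $F_{17}$. Thus all proper factor algebras of $F_i$ have modality at most two, and $\modd(F_i)=3$ by Lemma~\ref{Lbas}(b).
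\end{proof}

An algebra of modality two needs two or three generators. Case~2 of the proof gives a direct test for three generators; for two generators see Corollary~\ref{Cplane}.

\begin{corollary}
Let $\dim\mm/\mm^2=3$. Then $\modd(R)=2$ if and only if the quadratic parts of the relations of $R$ include a net of conics with a smooth member, and $\ell(B^2)\le 2\ell(B)+2$ for all ideals $\mm^2\subsetneq B\subsetneq\mm$. These conditions depend only on $R/\mm^4$.
\end{corollary}

Example~\ref{Eone} and Theorem~\ref{Tclas} define the class of algebras of modality at most $m$ by finitely many forbidden factor algebras for $m=0,1,2$. There are no other such values of $m$.

\begin{proposition}\label{Pinf}
For every $k\ge 4$ there are infinitely many pairwise non-isomorphic minimal algebras of modality $k$.
\end{proposition}

\begin{proof}
Let $S=\KK[x_1,\ldots,x_k]$, and let $\mathcal C$ be the $(2k-1)$-dimensional cone of products of two linear forms. A generic space $Q$ of quadratic forms of codimension $k+1$ meets $\mathcal C$ in dimension $k-2$. The algebra $R=S/((Q)+\nn^3)$ has $\dim\mm^2=k+1$, so $\modd(R)\ge k$.

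The space $Q$ does not contain all quadratic multiples of a nonzero linear form, so the socle of $R$ is $\mm^2$. Hence every proper factor algebra of $R$ is a factor algebra of some $R'=S/((Q')+\nn^3)$, where $Q$ is a hyperplane in $Q'$. We have $\dim(\mathcal C\cap Q')\le k-1$, so the pairs of linear forms with product in $Q'$ form a set of dimension at most $k$. Therefore $\dim Z(R')\le 3k$, and $\modd(R')\le 3k-(2k+1)=k-1$. Thus $R$ is minimal of modality $k$.

Two such algebras are isomorphic only if the spaces $Q$ are linearly equivalent. These spaces fill an open subset of a Grassmannian of dimension $(k+1)^2(k-2)/2$, which exceeds $\dim{\rm PGL}_k=k^2-1$ for $k\ge 4$.
\end{proof}

\section{Modality and curve singularities}
\label{sec4}

The following result is a converse to Lemma~\ref{Lup}.

\begin{theorem}\label{Tcur}
For every $m$ there is a number $\Delta(m)$ such that any local algebra of modality at most $m$ is a factor algebra of a complete intersection curve singularity with $\delta\le\Delta(m)$.
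\end{theorem}

\begin{proof}
By Lemma~\ref{Llow}, all these algebras have the form $S/I$, where $S=\KK[[x_1,\ldots,x_e]]$ and $e=m+2$. For a tuple $h=(h_1,\ldots,h_{e-1})$ of elements of $\nn$, let $J(h)$ be the ideal generated by the $h_i$ and the maximal minors of their Jacobian matrix. If $\nn^t\subseteq J(h)$, then $S/(h)$ is a curve singularity with $\delta\le\dim S/\nn^t$. Indeed, the Jacobian ideal lies in the conductor, which has colength $\delta$ for a Gorenstein curve, see \cite[Chapter~12]{HS}. So if the theorem fails, then for every $t$ there is an ideal $I_t$ with $\modd(S/I_t)\le m$ containing no tuple $h$ with $\nn^t\subseteq J(h)$.

Fix a non-principal ultrafilter on the set of indices $t$, and let $\KK^*$ be the ultrapower of $\KK$. Taking classes of coefficients defines a surjective homomorphism $\prod_tS\to S^*=\KK^*[[x_1,\ldots,x_e]]$. Let $I^*$ be the image of $\prod_tI_t$, and put $\OO=S^*/I^*$. For each $s$ the algebra $S^*/(I^*+\nn^s)$ is the ultraproduct of the algebras $S/(I_t+\nn^s)$. By Lemma~\ref{Llow} and \L o\'s's theorem,
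\begin{equation}\label{sub}
\ell(AB)\le\ell(A)+\ell(B)+m
\end{equation}
for all ideals of finite colength in $\OO$, and hence in any factor ring of $\OO$. In particular, the Hilbert function of $\OO$ is bounded, so $\dim\OO\le 1$.

We claim that $\OO_{\fp}$ is a field for every non-maximal prime $\fp$. The ring $\OO/\fp^{(2)}$, its ideal $\fa=\fp/\fp^{(2)}$ and the ring $\OO/\fp$ are finite free modules over $\KK^*[[x]]$, where $x$ is a parameter. The ideal $A=(x^i)+\fa$ of $\OO/\fp^{(2)}$ satisfies $A^2=x^iA$, so
$$
\ell(A^2)-2\ell(A)=\dim A/x^iA-\ell(A)=i\cdot{\rm rank}\,\fa.
$$
By (\ref{sub}), this forces $\fa=0$, and the claim follows.

Take for $h_1,\ldots,h_{e-1}$ generic linear combinations of generators of $I^*$. By the claim, they generate $I^*$ at each of the finitely many non-maximal primes containing it. By the local Bertini theorem \cite[Satz~4.1]{Fl}, they define a regular scheme of codimension $e-1$ outside the zero set of $I^*$. Hence $\nn^s\subseteq J(h)$ for some $s$. Lift $h$ to a sequence of tuples $h^{(t)}$ in $I_t$. For infinitely many $t$ we get $\nn^s\subseteq J(h^{(t)})+\nn^{s+1}$, and so $\nn^s\subseteq J(h^{(t)})$. For $t\ge s$ this contradicts the choice of $I_t$.
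\end{proof}

For two generators the bound can be made explicit.

\begin{proposition}\label{Pplane}
Let $R=\KK[[x,y]]/I$, and let $\nu_1,\nu_2,\ldots$ be the multiplicities of the base points of $I$, infinitely near ones included. Let $\delta$ be the $\delta$-invariant of the curve defined by a generic element of $I$. Then
$$
\frac{\delta}{2}\ \le\ \sum_i\left\lfloor\frac{\nu_i^2}{4}\right\rfloor\ \le\ \modd(R)\ \le\ \sum_i\frac{\nu_i(\nu_i-1)}{2}\ =\ \delta.
$$
\end{proposition}

\begin{proof}
We use standard facts on clusters \cite[Chapters~4 and~7]{Ca}. For integers $a_i\ge 0$, the germs passing through the base points with virtual multiplicities $a_i$ form an ideal $H_a$ of colength at most $\sum a_i(a_i+1)/2$. Equality holds for $a=\nu$, and $I\subseteq H_{\nu}$. A generic element of $I$ is reduced, has multiplicities $\nu_i$ at the base points and has no other singular infinitely near points. This gives the formula for $\delta$, and the upper bound is Lemma~\ref{Lup}.

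Put $a_i=\lfloor\nu_i/2\rfloor$ and $b_i=\nu_i-a_i$. Then $H_aH_b\subseteq H_{\nu}$, and Lemma~\ref{Llow} for the factor algebra $\KK[[x,y]]/H_{\nu}$ gives $\modd(R)\ge\sum a_ib_i=\sum\lfloor\nu_i^2/4\rfloor$. The first inequality holds term by term.
\end{proof}

The factor $1/2$ is the best possible. Indeed, for $I=\nn^j$ we have $\delta=j(j-1)/2$, while the modality is $\lfloor j^2/4\rfloor$ by \cite[Section~2]{AS}.

\begin{corollary}\label{Cplane}
An algebra $R=\KK[[x,y]]/I$ has modality two if and only if one of the following holds:
\begin{enumerate}
\item[$(1)$] a generic element of $I$ has a singularity of type $A_3$ or $A_4$;
\item[$(2)$] a generic element of $I$ has a singularity of type $D_4$, $D_5$ or $E_6$, and $\dim\mm^3/\mm^4\le 2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{Pplane}, modality two is possible only if the multiplicities greater than one form the sequence $(2,2)$ or $(3)$. The first sequence means $A_3$ or $A_4$, and then both bounds equal two. The second one means $D_4$, $D_5$ or $E_6$, and then $\modd(R)\ge 2$. In this case $R$ does not map onto $F_1$ or $F_2$, because an element of order three in the ideal of either algebra stays singular after one blow-up. It maps onto one of $F_3,F_4,F_5$ exactly when $\dim\mm^3/\mm^4\ge 3$. It remains to apply Theorem~\ref{Tclas}.
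\end{proof}

\section{Concluding remarks}

Every minimal algebra of modality $k\le 3$ has dimension at most $3k$. We do not know whether this holds for all $k$. Theorem~\ref{Tdet} gives the optimal nilpotency index, but for the dimension we only have the quadratic bound of Corollary~\ref{Cdim}.

The proof of Theorem~\ref{Tcur} gives no value for $\Delta(m)$, and it would be good to know its order of growth. For two generators, Proposition~\ref{Pplane} determines the modality up to a factor of two, and determines it exactly when $I\not\subseteq\nn^3$. The problem posed in~\cite{AS} of finding the exact modality for every Young diagram is not solved here.

By Lemma~\ref{Lbas}(a), the number $\dim R-\modd(R)$ is the geometric rank, in the sense of Kopparty, Moshkovitz and Zuiddam~\cite{KMZ}, of the multiplication tensor of $R$. The two ways of computing $\dim Z(M)$ are standard in that theory, and Case~1 in the proof of Proposition~\ref{Plin} is close to the description of tensors of geometric rank two in~\cite{GL}. Geometric rank is applied to several families of algebras in~\cite{CGZ}. In these terms Theorem~\ref{Tclas} describes the local algebras of geometric rank at least $\dim R-2$. Together with Example~\ref{Eone}, it also shows that the bound of Lemma~\ref{Llow} is attained whenever $\modd(R)\le 3$. One may ask for the largest range of modalities in which this remains true.

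\end{document}
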